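\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{notation}[theorem]{\sc Notation}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\hq}{\widehat{\mathbf{q}}}
\newcommand{\ad}{\operatorname{ad}}
\allowdisplaybreaks

\begin{document}
\title{Nichols Algebras vs Hilbert's Tenth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05; Secondary 03D35, 16S15, 17B37}

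\begin{abstract}
The defining relations of a Nichols algebra of diagonal type are known when its
root system is finite. We show that in general the presentation problem has no
algorithmic solution, even for symmetric braiding matrices of bounded size with
positive rational entries. To every Diophantine system we attach a Nichols algebra
which is free exactly when the system has no solution, and finitely presented
exactly when it has finitely many. We also attach to it a Nichols algebra which is
quadratic if there is no solution, and has infinite combinatorial rank otherwise.
Hence freeness, quadraticity, finite presentability, finiteness of the
combinatorial rank and isomorphism are all undecidable. The main tool is the tower
of successive quotients by primitive elements.
\end{abstract}

\keywords{Nichols Algebras, Defining Relations, Combinatorial Rank, Undecidability}
\maketitle
\tableofcontents

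\section*{Introduction}

Let $V$ be a vector space with a finite basis $(x_i)_{i\in I}$, braided by
$c(x_i\otimes x_j)=q_{ij}x_j\otimes x_i$. Its tensor algebra $T$ is a braided
bialgebra in which the $x_i$ are primitive. Its Nichols algebra is $\B(\q)=T/J$,
where $J$ is the largest graded coideal of $T$ concentrated in degrees at least
two. This definition exhibits no generator of $J$. To find some, one kills the
primitive elements of degree at least two, then those which show up in the
quotient, and so on. The outcome is a tower
\[
\xymatrixcolsep{1cm}\xymatrixrowsep{.6cm}\xymatrix{
T=S_{[0]}\ar@{->>}[r]\ar@{->>}[drr]&S_{[1]}\ar@{->>}[r]\ar@{->>}[dr]&
S_{[2]}\ar@{->>}[r]\ar@{->>}[d]&\cdots\\ &&\B(\q)}
\]
with direct limit $\B(\q)$. The number of steps it takes to become stationary is
the \emph{combinatorial rank}, see \cite{Kh-LNM,Ar}. Ardizzoni and Menini
\cite{AM} construct such a tower for adjunctions whose monad carries a suitable
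augmentation. They then use it as an obstruction: the rank is a lower bound for
the length of another iterative process, the monadic decomposition
\cite[Theorem 7.5]{AM}. We apply this principle to a process they do not consider,
the search for defining relations. If that search ends, then so does the tower.
Moreover the tower is the easier of the two to control, since each of its steps
adds only primitive elements.

The \emph{presentation problem} asks for the defining relations of $\B(\q)$ in
terms of the matrix $\q=(q_{ij})$. For generic braidings coming from symmetrizable
generalized Cartan matrices, they are the quantum Serre relations \cite{Lu,Ro}.
The finite-dimensional case is part of \cite[Question 5.9]{And}. It was solved by
Angiono \cite{An1,An2}, whose presentation covers all the finite root systems
classified by Heckenberger \cite{He}. For arbitrary matrices no such description
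is available. Multilinear relations were studied by Kharchenko \cite{Kh-ex}, and
restrictions on the degrees of relations appear in \cite{Fr,Fa}. The result
closest to ours is due to Heckenberger and Zheng \cite{HZ}. They prove that
$\B(\q)$ is free if and only if no member of an explicit infinite family of
polynomials vanishes at $\q$, and for a particular family of braidings they reduce
this condition to a quadratic Diophantine equation. Outside the diagonal case, the
primitive element of degree $14$ recently found in the sixth Fomin--Kirillov
algebra \cite{Zh} shows how late a relation can appear.

A solution comparable to Angiono's should at least tell, from $\q$, whether
finitely many relations are enough. We therefore read the presentation problem as
a decision problem. This formulation is ours, and it is in this form that we
settle the problem, in the negative. Recall that a recursively enumerable set need
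not be decidable. We prove that for every such set $A\subseteq\N$ there is a
sequence of matrices $\hq(N)$, of constant size and differing in a single pair of
symmetric entries, such that
\begin{align*}
N\notin A\quad&\Longrightarrow\quad \B(\hq(N))\text{ is quadratic and has combinatorial rank one};\\
N\in A\quad&\Longrightarrow\quad \B(\hq(N))\text{ has infinite combinatorial rank and is not finitely presented}.
\end{align*}
The use of Hilbert's tenth problem for graded algebras goes back to Anick
\cite{Ani}. There the presentation is given and the Hilbert series is unknown,
whereas here the presentation itself is the unknown.

\subsection*{Outline of the results and their consequences}

Section \ref{sec:1} sets up the tower. Its primitive elements can only occur in
the degrees $\alpha$ which solve one multiplicative equation $Q(\alpha)=1$.

Section \ref{sec:2} goes in the opposite direction. By means of a twisted trace,
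Proposition \ref{pro:trace} produces many relations from a solution of
$Q(\alpha)=1$. This gives a criterion for finite presentability, Theorem
\ref{thm:criterion}.

Section \ref{sec:3} encodes an arbitrary Diophantine system in the equation
$Q(\alpha)=1$. In Theorem \ref{thm:dioph} we obtain a Nichols algebra which is
free, respectively finitely presented, exactly when the system has no solutions,
respectively finitely many. The statement on freeness could also be derived from
this encoding and \cite{HZ}. To our knowledge, the results on finite
presentability and on the rank have no counterpart in the literature.

In Section \ref{sec:4} we add two generators and construct an operator which moves
each stage of the tower into the preceding one. We use it to prove, in Theorem
\ref{thm:rank}, that a single solution keeps the tower from ever stopping.

The undecidability statements are collected in Section \ref{sec:5}, see Theorem
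\ref{thm:main} and Corollary \ref{cor:undec}. There we also say what remains open.

\section{Combinatorial Rank and Skew Derivations}\label{sec:1}

We work over a field $\Bbbk$ of characteristic zero, and $0\in\N$. By a
\emph{braiding matrix} we always mean a symmetric matrix $\q=(q_{ij})_{i,j\in I}$
with positive rational entries, where $I$ is finite.

Let $(\alpha_i)_{i\in I}$ be the standard basis of $\Z^I$, and let $\chi$ be the
bicharacter with $\chi(\alpha_i,\alpha_j)=q_{ij}$. The \emph{length} of
$\alpha=\sum n_i\alpha_i$ is $|\alpha|=\sum n_i$. The free algebra $T$ on
$(x_i)_{i\in I}$ is graded by $\deg x_i=\alpha_i$, and ``homogeneous'' refers to
this grading. We give $T\otimes T$ the product
$(a\otimes b)(a'\otimes b')=\chi(\deg b,\deg a')\,aa'\otimes bb'$. Then $T$ is a
braided Hopf algebra with $\Delta(x_i)=x_i\otimes1+1\otimes x_i$, and its antipode
satisfies $S(ab)=\chi(\deg a,\deg b)S(b)S(a)$.

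For $u$ homogeneous of positive length, let $\sum_i x_i\otimes\partial_i(u)$ and
$\sum_i D_i(u)\otimes x_i$ be the components of $\Delta(u)$ whose first,
respectively second, factor has length one. Put $\partial_i(1)=D_i(1)=0$. Then
$\partial_i(x_j)=D_i(x_j)=\delta_{ij}$ and
\begin{equation}\label{eq:leibniz}
\begin{aligned}
\partial_i(ab)&=\partial_i(a)\,b+\chi(\alpha_i,\deg a)\,a\,\partial_i(b),\\
D_i(ab)&=a\,D_i(b)+\chi(\alpha_i,\deg b)\,D_i(a)\,b.
\end{aligned}
\end{equation}

\begin{definition}
An ideal $\mathfrak a$ of $T$ is \emph{admissible} if it is a coideal spanned by
homogeneous elements of length at least two. An element $u$ is \emph{primitive
modulo} $\mathfrak a$ if it is homogeneous of length at least two and its class in
$T/\mathfrak a$ is primitive. The largest admissible ideal is denoted by $J$, and
$\B(\q)=T/J$ is the \emph{Nichols algebra} of $\q$.
\end{definition}

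The maps $\partial_i$ and $D_i$ preserve every admissible ideal $\mathfrak a$, and
they send the elements which are primitive modulo $\mathfrak a$ into
$\mathfrak a$. We need two standard facts, see \cite[Section 2]{AS}.
\begin{itemize}
\item[(N1)] Every element which is primitive modulo an admissible ideal
$\mathfrak a$ lies in $J$. If all such elements lie in $\mathfrak a$, then
$\mathfrak a=J$.
\item[(N2)] A homogeneous element of $\B(\q)$ of positive length which is killed
by all the $D_i$ is zero.
\end{itemize}
Since $T$ is free on finitely many generators, $\B(\q)$ is a finitely presented
algebra if and only if $J$ is a finitely generated ideal.

\begin{definition}
Set $J_{[0]}=0$. Let $J_{[r+1]}$ be the ideal generated by the elements which are
primitive modulo $J_{[r]}$. It is admissible and contains $J_{[r]}$. Put
$S_{[r]}=T/J_{[r]}$. The \emph{combinatorial rank} of $\q$ is the least $r$ with
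$J_{[r]}=J$, and it is infinite if there is no such $r$.
\end{definition}

\begin{remark}
This is the tower of \cite[Definition 7.3]{AM} for the adjunction between the
tensor bialgebra functor and the primitive functor, taken in the category of
$\Z^I$-graded vector spaces braided by $\chi$. The identification is as in
\cite[Example 7.1]{AM}. Our proofs use only the explicit description above.
\end{remark}

The next lemma turns the tower into an obstruction to finite presentability. Its
first assertion is known, see \cite{Ar}.

\begin{lemma}\label{lem:tower}
We have $J=\bigcup_r J_{[r]}$. In particular, if $\B(\q)$ is finitely presented,
then $\q$ has finite combinatorial rank.
\end{lemma}

\begin{proof}
The union is admissible. An element which is primitive modulo the union is
primitive modulo some $J_{[r]}$, so it lies in $J_{[r+1]}$. By (N1) the union is
$J$. A finite set of generators of $J$ is contained in a single $J_{[r]}$.
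\end{proof}

For $\alpha=\sum n_i\alpha_i\in\N^I$, and any total order on $I$, set
\begin{equation}\label{eq:Q}
Q(\alpha)=\chi(\alpha,\alpha)\prod_iq_{ii}^{-n_i}
=\prod_iq_{ii}^{n_i(n_i-1)}\prod_{i<j}q_{ij}^{2n_in_j}.
\end{equation}
Note that $Q(\alpha)=1$ whenever $|\alpha|\le1$. We define
\[
\Sol(\q)=\{\alpha\in\N^I\mid |\alpha|\geq2\text{ and }Q(\alpha)=1\}.
\]
The following well-known restriction, cf.\ \cite{Fr,Fa}, is the analogue of the
one given by the Casimir operator in \cite{GK}.

\begin{lemma}\label{lem:degrees}
If $u\notin J_{[r]}$ is primitive modulo $J_{[r]}$, then $\deg u\in\Sol(\q)$.
Hence $J$ is generated by homogeneous elements whose degrees lie in $\Sol(\q)$.
\end{lemma}

\begin{proof}
By induction on $n$ one gets
\[
S(x_{i_1}\cdots x_{i_n})=(-1)^n\prod_{a<b}q_{i_ai_b}\;x_{i_n}\cdots x_{i_1}.
\]
Thus $S^2$ is multiplication by $Q(\alpha)$ on $T_\alpha$. The connected graded
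bialgebra $S_{[r]}$ has an antipode, which is induced by $S$ and acts as $-1$ on
primitive elements. Therefore $Q(\deg u)=1$. The second assertion follows from
Lemma \ref{lem:tower}.
\end{proof}

\section{Twisted Traces and Relations}\label{sec:2}

We now look for a converse of Lemma \ref{lem:degrees}. From here on $I$ contains
two distinguished indices, $0$ and $1$. For $u$ homogeneous put
\[
\ad_i(u)=x_iu-\chi(\alpha_i,\deg u)\,ux_i.
\]

\begin{lemma}\label{lem:ad}
For all $i,j\in I$ and every homogeneous $u$ we have
\begin{align}
D_j(\ad_iu)&=x_iD_j(u)-\chi(\alpha_i,\deg u+\alpha_j)\,D_j(u)x_i,\label{eq:Dad}\\
\partial_j(\ad_iu)&=q_{ij}\ad_i(\partial_ju)
+\delta_{ij}\bigl(1-\chi(\alpha_i,\deg u)^2\bigr)u.\label{eq:dad}
\end{align}
\end{lemma}

\begin{proof}
Put $t=\chi(\alpha_i,\deg u)$. By \eqref{eq:leibniz},
\begin{align*}
D_j(x_iu)&=x_iD_j(u)+\delta_{ij}tu,& D_j(ux_i)&=\delta_{ij}u+q_{ij}D_j(u)x_i,\\
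\partial_j(x_iu)&=\delta_{ij}u+q_{ij}x_i\partial_j(u),&
\partial_j(ux_i)&=\partial_j(u)x_i+\delta_{ij}tu.
\end{align*}
In each row subtract $t$ times the second identity from the first. For
\eqref{eq:dad} use also $t=q_{ij}\chi(\alpha_i,\deg u-\alpha_j)$.
\end{proof}

\begin{notation}
For a word $w=x_{i_1}\cdots x_{i_n}$ not involving $x_0$, set
\[
[w]=\ad_{i_1}\cdots\ad_{i_n}(x_0),\qquad\sigma(w)=D_0[w],
\]
and extend both maps linearly. By \eqref{eq:Dad},
\begin{gather}
D_j[w]=0\qquad\text{for all }j\neq0,\label{eq:Dj}\\
\sigma(1)=1,\qquad
\sigma(x_iw)=x_i\sigma(w)-\chi(\alpha_i,\deg w+2\alpha_0)\,\sigma(w)x_i.\label{eq:sigma}
\end{gather}
The only monomial of $[w]$ which ends with $x_0$ is $wx_0$, with coefficient one.
In particular $w\mapsto[w]$ is injective.
\end{notation}

Rotations of words are a familiar tool in the determinant computations of
\cite{Fr,HZ}. In the next result they give a lower bound on the number of
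relations, with no hypothesis on the lower degrees.

\begin{proposition}\label{pro:trace}
Let $\beta\in\Sol(\q)$ have coordinates $\beta_0=\beta_1=1$, and put
$\gamma=\beta-\alpha_0$. Then
\[
\dim J_\beta\;\geq\;\dim\operatorname{Ker}(\sigma:T_\gamma\to T_\gamma)
\;\geq\;\dim T_{\gamma-\alpha_1}\;>\;0 .
\]
\end{proposition}

\begin{proof}
If $\xi\in T_\gamma$ and $\sigma(\xi)=0$, then all the $D_j$ kill $[\xi]$, by
\eqref{eq:Dj}. Hence $[\xi]\in J$ by (N2). This proves the first inequality.

Let $\lambda$ be the character of $\Z^I$ with
$\lambda(\alpha_i)=\chi(\alpha_i,\gamma-\alpha_i+2\alpha_0)$. Then
\[
\lambda(\gamma)=\chi(\gamma,\gamma+2\alpha_0)\prod_iq_{ii}^{-\gamma_i}=Q(\beta)=1.
\]
Every word of degree $\gamma$ is uniquely of the form $ux_1v$, with $u,v$ words
not involving $x_1$. Define a surjective linear map
\[
\tau:T_\gamma\to T_{\gamma-\alpha_1},\qquad\tau(ux_1v)=\lambda(\deg u)\,vu.
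\]
We claim that
\begin{equation}\label{eq:cyclic}
\tau(x_iw)=\lambda(\alpha_i)\,\tau(wx_i)
\qquad\text{for every word $w$ of degree }\gamma-\alpha_i.
\end{equation}
If $i\neq1$, write $w=ux_1v$. Then both sides equal
$\lambda(\alpha_i+\deg u)\,vx_iu$. If $i=1$, the left-hand side is $w$ and the
right-hand side is $\lambda(\gamma)w=w$.

By \eqref{eq:sigma}, the image of $\sigma$ in $T_\gamma$ is spanned by elements of
the form $x_it-\lambda(\alpha_i)tx_i$. Thus $\tau\sigma=0$ by \eqref{eq:cyclic},
and the cokernel of $\sigma$ has dimension at least $\dim T_{\gamma-\alpha_1}$.
Since $T_\gamma$ is finite-dimensional, the kernel has the same dimension as the
cokernel.
\end{proof}

These relations might be consequences of earlier ones. Two more letters of
multiplicity one rule this out.

\begin{theorem}\label{thm:criterion}
Assume that there are four indices, among them $0$ and $1$, at which every element
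of $\Sol(\q)$ has coordinate $1$. Then:
\begin{itemize}
\item[1)] $J=0$ if and only if $\Sol(\q)$ is empty;
\item[2)] $\B(\q)$ is finitely presented if and only if $\Sol(\q)$ is finite.
\end{itemize}
\end{theorem}

\begin{proof}
Both ``if'' parts follow from Lemma \ref{lem:degrees}, and Proposition
\ref{pro:trace} completes the proof of 1).

Suppose that $J$ is finitely generated. By Lemma \ref{lem:degrees} it is generated
by finitely many homogeneous elements with degrees in $\Sol(\q)$. Let $L$ bound
their lengths, and call \emph{marked} the four letters in the statement. Fix
$\beta\in\Sol(\q)$ and put $n=|\beta|$. Let $M\geq1$ be the number of words whose
degree is $\beta$ with the four marked coordinates replaced by zero.

A word of degree $\beta$ is determined by the positions of the marked letters and
by one of these $M$ words. Each generator involves all the marked letters.
Therefore $J_\beta$ lies in the span of the words in which these letters sit
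inside a block of at most $L$ consecutive positions. Hence
$\dim J_\beta\leq nL^4M$. On the other hand, by Proposition \ref{pro:trace},
\[
\dim J_\beta\geq\dim T_{\beta-\alpha_0-\alpha_1}=(n-2)(n-3)M.
\]
Thus $(n-2)(n-3)\leq nL^4$. This bounds $n$, so $\Sol(\q)$ is finite.
\end{proof}

\section{Comparing relations and integer points}\label{sec:3}

A \emph{Diophantine system} is a finite set of polynomial equations with integer
coefficients, to be solved in $\N$. We may assume that all the equations have
degree at most two. Indeed one can introduce a new unknown for each monomial of
higher degree, one factor at a time. The new unknowns are determined by the old
ones, so the number of solutions does not change.

Our aim is to realize the set of solutions as $\Sol(\q)$. The difficulty is that
the exponents in \eqref{eq:Q} vanish at $0$ and at every $\alpha_i$, so linear and
constant terms cannot be prescribed directly.

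\begin{proposition}\label{pro:encode}
From a Diophantine system $\Sigma$ of degree at most two in the unknowns
$m_1,\ldots,m_s$, one can compute a braiding matrix $\q$ indexed by
$I=\{0,1\}\cup\{(a,+),(a,-)\mid1\leq a\leq s\}$ such that
\[
\Sol(\q)=\Bigl\{\alpha_0+\alpha_1+\sum_am_a\bigl(\alpha_{(a,+)}+\alpha_{(a,-)}\bigr)
\Bigm|(m_1,\ldots,m_s)\text{ solves }\Sigma\Bigr\}.
\]
\end{proposition}

\begin{proof}
Call a polynomial in the coordinates $n_i$ of $\alpha$ \emph{allowed} if it is an
integer combination of the $n_i(n_i-1)$ and of the $n_in_j$ with $i\neq j$. Given
allowed polynomials
\[
E_h=\sum_ia^h_i\,n_i(n_i-1)+\sum_{i<j}b^h_{ij}\,n_in_j,\qquad1\leq h\leq t,
\]
let $\pi_1,\ldots,\pi_t$ be the first $t$ primes and set
\begin{equation}\label{eq:entries}
q_{ii}=\prod_h\pi_h^{2a_i^h},\qquad q_{ij}=q_{ji}=\prod_h\pi_h^{b_{ij}^h}.
\end{equation}
Then $Q(\alpha)=\prod_h\pi_h^{2E_h(\alpha)}$. Thus $Q(\alpha)=1$ if and only if
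all the $E_h$ vanish at $\alpha$.

Denote the coordinates by $n_0,n_1,m_a^+,m_a^-$. For each equation
$\sum c_{ab}m_am_b+\sum d_am_a+e=0$ of $\Sigma$ we impose
\begin{equation}\label{eq:E0}
\sum c_{ab}\,m_a^+m_b^-+\sum d_a\,n_0m_a^++e\,n_0n_1=0.
\end{equation}
For all signs $\varepsilon,\varepsilon'$ and all $a,b$ we also impose
\begin{align}
n_0(n_0-1)=0,\qquad n_1(n_1-1)&=0,\label{eq:E1}\\
(n_0-n_1)\,m_a^\varepsilon&=0,\label{eq:E2}\\
m_a^\varepsilon(m_a^\varepsilon-1)+n_0m_a^\varepsilon-m_a^+m_a^-&=0,\label{eq:E3}\\
m_a^\varepsilon m_b^{\varepsilon'}-m_a^+m_b^+&=0\qquad(a\neq b).\label{eq:E4}
\end{align}
All the left-hand sides are allowed, and the vectors in the statement satisfy all
these equations.

Conversely let $\alpha$ be a solution with $|\alpha|\geq2$. We claim that
$n_0=n_1=1$. If all the $m_a^\varepsilon$ vanish, this follows from \eqref{eq:E1}.
Otherwise \eqref{eq:E1} and \eqref{eq:E2} give $n_0=n_1\in\{0,1\}$. Suppose that
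$n_0=n_1=0$. By \eqref{eq:E3}, $m_a^+>0$ implies $m_a^-=m_a^+-1$, and $m_a^->0$
implies $m_a^+=m_a^--1$. Hence $m_a^++m_a^-\leq1$ for every $a$. As
$|\alpha|\geq2$, this sum equals $1$ for two different indices $a$ and $b$. Then
exactly one of the four products $m_a^\varepsilon m_b^{\varepsilon'}$ is nonzero,
contradicting \eqref{eq:E4}. The claim is proved.

Now \eqref{eq:E3} reads $(m_a^+)^2=m_a^+m_a^-=(m_a^-)^2$, so that $m_a^+=m_a^-$.
Finally \eqref{eq:E0} says that these common values solve $\Sigma$.
\end{proof}

\begin{theorem}\label{thm:dioph}
From a Diophantine system $\Sigma$ one can compute a braiding matrix $\q$ such
that:
\begin{itemize}
\item[1)] $\B(\q)$ is a free algebra if and only if $\Sigma$ has no solution;
\item[2)] $\B(\q)$ is finitely presented if and only if $\Sigma$ has finitely many
solutions.
\end{itemize}
Moreover $\beta_0=\beta_1=1$ for every $\beta\in\Sol(\q)$, and $\Sol(\q)$ is in
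bijection with the set of solutions of $\Sigma$.
\end{theorem}

\begin{proof}
Reduce $\Sigma$ to degree two and add a new unknown $m_*$ with the equation
$m_*=1$. Apply Proposition \ref{pro:encode}. Every element of $\Sol(\q)$ has
coordinate $1$ at the four indices $0,1,(*,+),(*,-)$, so Theorem
\ref{thm:criterion} applies.

It remains to see that $J=0$ whenever $B=\B(\q)$ is isomorphic to a free algebra
$F$. The augmentation ideal $B_+$ corresponds to the kernel of a character of $F$.
After translating the generators of $F$ by scalars, we may assume that this kernel
is $F_+$. Then $\dim B_+^n/B_+^{n+1}=\dim F_+^n/F_+^{n+1}$ for all $n$. For $n=1$
we find that $F$ has $|I|$ generators, and the other values of $n$ give $J=0$.
\end{proof}

\section{Connection to the combinatorial rank}\label{sec:4}

Theorem \ref{thm:dioph} says nothing about the height of the tower. In this
section we enlarge the matrix in such a way that one solution makes the tower
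infinite.

Let $\q$ be a braiding matrix such that $\beta_0=\beta_1=1$ for all
$\beta\in\Sol(\q)$, and put $X=I\setminus\{0,1\}$. Choose two distinct primes
$p_1,p_2$ which do not occur in the factorization of any entry of $\q$. Add two
generators $y_1,y_2$, of degrees $\epsilon_1,\epsilon_2$, and extend $\q$ to a
braiding matrix $\hq$ by
\[
\chi(\epsilon_k,\epsilon_l)=1,\qquad\chi(\epsilon_k,\alpha_0)=p_k,\qquad
\chi(\epsilon_k,\alpha_1)=p_k^{-1},\qquad\chi(\epsilon_k,\alpha_j)=1\quad(j\in X).
\]
For the rest of the section, $T$, $J$ and $J_{[r]}$ refer to $\hq$. Write
$Y=\N\epsilon_1+\N\epsilon_2$, and $y^\eta=y_1^{\eta_1}y_2^{\eta_2}$ for
$\eta\in Y$. The elements
\begin{equation}\label{eq:comm}
y_1y_2-y_2y_1,\qquad y_kx_j-x_jy_k\qquad(k=1,2,\ j\in X)
\end{equation}
are primitive, so they generate an admissible ideal $\mathfrak c$. The algebra
$R=T/\mathfrak c$ has a basis consisting of words modulo these commutations.

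\begin{lemma}\label{lem:types}
Let $\alpha\in\Sol(\hq)$. Then either $J_\alpha\subseteq\mathfrak c$, or
$\alpha\in\Sol(\q)+Y$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha'+\eta$ with $\alpha'\in\N^I$ and $\eta\in Y$. If $n_0,n_1$
are the coordinates of $\alpha'$ at $0$ and $1$, then
\[
Q(\alpha)=Q(\alpha')\,\bigl(p_1^{\eta_1}p_2^{\eta_2}\bigr)^{2(n_0-n_1)}.
\]
By the choice of the primes, both factors equal $1$. Assume that
$\alpha'\notin\Sol(\q)$. Then $|\alpha'|\leq1$, so $\eta\neq0$, and the second
factor gives $n_0=n_1$. Thus $\alpha'=0$ or $\alpha'=\alpha_j$ with $j\in X$.
Accordingly $R_\alpha$ is spanned by $y^\eta$ or by $x_jy^\eta$.

We have $D_j(x_jy^\eta)=y^\eta$, and the map $D$ attached to $y_k$ sends $y^\eta$
to $\eta_ky^{\eta-\epsilon_k}$. So a suitable composite of these maps sends the
spanning monomial to a nonzero scalar, and that monomial is not in $J$. Hence
$J_\alpha\subseteq\mathfrak c$.
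\end{proof}

In the next two lemmas we assume $\Sol(\q)\neq\emptyset$, and we fix
$\beta\in\Sol(\q)$ of minimal length. Set
\[
R[\beta]=\bigoplus_{\eta\in Y}R_{\beta+\eta}.
\]
Let $N_r$, respectively $N_\infty$, be the intersection of $R[\beta]$ with the
image of $J_{[r]}$, respectively of $J$. Denote by $\partial_y$ and $D_y$ the two
skew derivations attached to $y_1$, and consider
\[
\Theta=\partial_y-D_y:R[\beta]\to R[\beta].
\]
This is the operator which measures the position of a relation in the tower.

\begin{lemma}\label{lem:down}
We have $\Theta(N_{r+1})\subseteq N_r$. Hence $\Theta^r(N_r)=0$ for every $r$.
\end{lemma}

\begin{proof}
As $\beta_0=\beta_1$, we have $\chi(\epsilon_1,\beta+\eta)=1$ for all $\eta\in Y$.
Let $u\in R[\beta]$, and let $d$ be either $\partial_y$ or $D_y$. By
\eqref{eq:leibniz},
\[
d(y_ku)=y_k\,d(u)+\delta_{1k}u,\qquad d(uy_k)=d(u)\,y_k+\delta_{1k}u.
\]
Therefore $\Theta$ commutes with left and right multiplication by $y_1$ and $y_2$.

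The space $N_{r+1}$ is spanned by $N_r$ and by the images of products $aub$ with
degree in $\beta+Y$, where $a,b$ are words and $u\notin J_{[r]}$ is primitive
modulo $J_{[r]}$. We have $\Theta(N_r)\subseteq N_r$ because $J_{[r]}$ is
admissible. Consider a product $aub$ with nonzero image in $R$. Then
$u\in J\setminus\mathfrak c$. By Lemmas \ref{lem:degrees} and \ref{lem:types},
$\deg u\in\beta'+Y$ for some $\beta'\in\Sol(\q)$, and $\beta'\leq\beta$
coordinatewise. By minimality $\beta'=\beta$, so $a$ and $b$ are words in
$y_1,y_2$. Hence $\Theta(aub)=a\,\Theta(u)\,b$ in $R$. This element lies in $N_r$,
since $\partial_y(u)$ and $D_y(u)$ lie in $J_{[r]}$.

The last assertion follows from $N_0=0$.
\end{proof}

\begin{lemma}\label{lem:deep}
For every $m\in\N$ there is an element of $N_\infty$ which is not killed by
$\Theta^m$.
\end{lemma}

\begin{proof}
Put $\gamma=\beta-\alpha_0$. By Proposition \ref{pro:trace} there is a nonzero
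$\xi\in T_\gamma$ with $\sigma(\xi)=0$. Set $\nu_k=1-p_k^2$ and
$\kappa_k=\nu_k/p_k$, both nonzero. We use multi-index notation for pairs, for
instance $(\nu y)^b=(\nu_1y_1)^{b_1}(\nu_2y_2)^{b_2}$. Define a linear map
\[
E:\Bbbk[s_1,s_2,z_1,z_2]\to R[\beta],\qquad E(s^az^b)=[y^a\,\xi\,y^b].
\]
By \eqref{eq:Dj}, every $E(F)$ is killed by all the maps $D$ except possibly
$D_0$. In particular $D_yE(F)=0$.

\smallskip\emph{Step 1: the action of $D_0$.} All computations take place in $R$.
A word of degree $\gamma$ has the form $w=ux_1v$, where $u,v$ are words in the
$x_j$ with $j\in X$. In the recursion \eqref{eq:sigma} for $\sigma(w)$, the
letters of $u$ act on $\sigma(x_1v)$ by a composite $U$ of operators of the form
$t\mapsto x_jt-c\,tx_j$, with $j\in X$ and scalars $c$ determined by $w$. Put
\[
\sigma_+(w)=U\bigl(x_1\sigma(v)\bigr),\qquad
\sigma_-(w)=\chi(\alpha_1,\deg v+2\alpha_0)\,U\bigl(\sigma(v)x_1\bigr).
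\]
Extending linearly, we have $\sigma=\sigma_+-\sigma_-$ on $T_\gamma$.

Let $\ell_k$ and $\rho_k$ denote left and right multiplication by $y_k$ on $R$.
These four operators commute with each other and with $U$. From \eqref{eq:sigma}
and $\chi(\epsilon_k,2\alpha_0)=p_k^2$ we get $\sigma(y^b)=(\nu y)^b$. For
$j\in X$, the letter $x_j$ commutes with $y_k$ and $\chi(\alpha_j,\epsilon_k)=1$.
Hence $\sigma(vy^b)=\sigma(v)(\nu y)^b$. Since
$\chi(\alpha_1,\epsilon_k)=p_k^{-1}$, the next step of the recursion gives
\[
\sigma(x_1vy^b)=(\nu\rho)^b\bigl(x_1\sigma(v)\bigr)
-\chi(\alpha_1,\deg v+2\alpha_0)\,(\kappa\ell)^b\bigl(\sigma(v)x_1\bigr).
\]
The letters of $u$ then act by the same operator $U$ as before, so that
\[
\sigma(wy^b)=(\nu\rho)^b\sigma_+(w)-(\kappa\ell)^b\sigma_-(w).
\]
Finally $\chi(\epsilon_k,\gamma+\eta+2\alpha_0)=p_k$ for $\eta\in Y$. Thus each
letter $y_k$ added on the left acts by $\ell_k-p_k\rho_k$. Using
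$\sigma_+(\xi)=\sigma_-(\xi)$, we conclude that
\begin{equation}\label{eq:D0E}
D_0E(F)=\Bigl(F(\ell-p\rho,\ \nu\rho)-F(\ell-p\rho,\ \kappa\ell)\Bigr)\,\sigma_+(\xi).
\end{equation}

\smallskip\emph{Step 2: a family of relations.} We have
$\kappa_k\ell_k=\nu_k\rho_k+\kappa_k(\ell_k-p_k\rho_k)$. Hence \eqref{eq:D0E}
vanishes if $F$ is invariant under the simultaneous substitution
$z_k\mapsto z_k+\kappa_ks_k$, $k=1,2$. This is the case for
\[
F_m=(\kappa_2s_2z_1-\kappa_1s_1z_2)^m.
\]
So all the maps $D$ kill $E(F_m)$, and $E(F_m)\in N_\infty$ by (N2).

\smallskip\emph{Step 3: the action of $\Theta$.} Apply \eqref{eq:dad} repeatedly
to $\partial_y[y^awy^b]$. Each letter $y_1$ of $y^b$ acts on an element with
degree in $\alpha_0+Y$, so its removal contributes the scalar $1-p_1^2=\nu_1$.
Each letter $y_1$ of $y^a$ acts on an element with degree in $\beta+Y$, so it
contributes $0$. Among the factors $q_{ij}$ in \eqref{eq:dad}, the only one
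different from $1$ is $p_1^{-1}$, which comes from $x_1$. Since $D_yE(F)=0$, we
obtain
\[
\Theta E(F)=\kappa_1\,E\bigl(\partial F/\partial z_1\bigr),
\qquad\text{and so}\qquad
\Theta^mE(F_m)=m!\,(\kappa_1\kappa_2)^m\,[y_2^m\xi].
\]

It remains to check that $[y_2^m\xi]\neq0$ in $R$. The letter $x_0$ does not occur
in \eqref{eq:comm}, so it makes sense to say that a basis element of $R$ ends with
$x_0$. The component of $[y_2^m\xi]$ along such basis elements is $y_2^m\xi x_0$.
The algebra map from $R$ to the free algebra on the $x_i$ which fixes the $x_i$
and sends $y_1,y_2$ to $1$ takes this component to $\xi x_0\neq0$.
\end{proof}

\begin{remark}
The polynomials $F_m$ lie in the kernel of
$\kappa_1s_1\,\partial/\partial z_1+\kappa_2s_2\,\partial/\partial z_2$. Up to
scalars, this is the operator behind Hartshorne's example of a local cohomology
module which is not cofinite \cite{Ha}. That example suggested the use of two
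additional generators.
\end{remark}

\begin{theorem}\label{thm:rank}
Let $\q$ and $\hq$ be as at the beginning of this section.
\begin{itemize}
\item[1)] If $\Sol(\q)=\emptyset$, then $\B(\hq)$ is presented by the quadratic
relations \eqref{eq:comm}, and $\hq$ has combinatorial rank one.
\item[2)] If $\Sol(\q)\neq\emptyset$, then $\hq$ has infinite combinatorial rank,
and $\B(\hq)$ is not finitely presented.
\end{itemize}
\end{theorem}

\begin{proof}
1) By Lemmas \ref{lem:degrees} and \ref{lem:types} we have
$J\subseteq\mathfrak c$. Since $0\neq\mathfrak c\subseteq J_{[1]}\subseteq J$, the
rank is one.

2) By Lemmas \ref{lem:down} and \ref{lem:deep} we have $N_m\neq N_\infty$, hence
$J_{[m]}\neq J$, for every $m$. Lemma \ref{lem:tower} gives the last assertion.
\end{proof}

\section{Conclusions}\label{sec:5}

We now feed the preceding constructions with the negative solution of Hilbert's
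tenth problem. We use the theorem of Davis, Putnam, Robinson and Matiyasevich
\cite{Ma} in the following form. For every recursively enumerable set
$A\subseteq\N$ there is a polynomial $P$ with integer coefficients such that
$N\in A$ if and only if $P(N,m_1,\ldots,m_k)=0$ has a solution in $\N^k$.

\begin{theorem}\label{thm:main}
Let $A\subseteq\N$ be recursively enumerable. There are two sequences of braiding
matrices, $\q(N)$ and $\hq(N)$, with the following properties.
\begin{itemize}
\item[1)] In each sequence, the $N$-th matrix is obtained from the $0$-th one by
multiplying the entries in positions $(0,1)$ and $(1,0)$ by $2^N$.
\item[2)] The algebra $\B(\q(N))$ is free if and only if $N\notin A$.
\item[3)] If $N\notin A$, then $\B(\hq(N))$ is quadratic and $\hq(N)$ has
combinatorial rank one.
\item[4)] If $N\in A$, then $\B(\hq(N))$ is not finitely presented and $\hq(N)$
has infinite combinatorial rank.
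\end{itemize}
\end{theorem}

\begin{proof}
Let $P$ be as above. Consider the system $N-m_0=0$, $P(m_0,m_1,\ldots,m_k)=0$, and
reduce it to degree two. The parameter $N$ occurs only as the constant term of the
first equation. Let $\q(N)$ be the matrix given by Theorem \ref{thm:dioph}, where
the prime $2$ is assigned to that equation. By \eqref{eq:entries} and
\eqref{eq:E0}, the only effect of $N$ is a factor $2^N$ in $q_{01}=q_{10}$. Form
$\hq(N)$ with primes $p_1,p_2$ different from all the $\pi_h$ and independent of
$N$. The assertions follow from Theorems \ref{thm:dioph} and \ref{thm:rank}.
\end{proof}

\begin{corollary}\label{cor:undec}
There is an integer $\theta$ such that, for braiding matrices $\q$ of size at most
$\theta$, none of the following properties can be decided by an algorithm:
\begin{itemize}
\item[a)] $\B(\q)$ is free;
\item[b)] $\B(\q)$ is quadratic;
\item[c)] $\B(\q)$ is finitely presented;
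\item[d)] $\q$ has finite combinatorial rank;
\item[e)] $\q$ has combinatorial rank at most $r$, for any fixed $r\in\N$.
\end{itemize}
For these matrices, no algorithm decides whether two Nichols algebras are
isomorphic as algebras. Moreover no computable function of $\q$ bounds the least
length of a nonzero homogeneous element of $J$, when $J\neq0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to an undecidable set $A$, and let $\theta$ be the
size of $\hq(0)$. The matrices $\q(N)$ prove a), and e) for $r=0$. The matrices
$\hq(N)$ prove b), c), d), and e) for $r\geq1$.

The matrix with all entries equal to $2$ has $Q(\alpha)=2^{|\alpha|(|\alpha|-1)}$,
so its Nichols algebra is free by Lemma \ref{lem:degrees}. Comparing $\B(\q(N))$
with this algebra, for the same size, reduces a) to the isomorphism problem.

By (N2), each space $J_\alpha$ can be computed recursively by linear algebra over
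$\mathbb{Q}$. A computable bound would therefore decide a).
\end{proof}

The same phenomenon occurs for ordinary Hopf algebras. If $\q$ is indexed by $I$,
then $\Z^I$ acts on $\B(\q)$ through $\chi$, and the bosonization
$\B(\q)\#\Bbbk\Z^I$ is a pointed Hopf algebra.

\begin{corollary}
No algorithm decides from $\q$ whether $\B(\q)\#\Bbbk\Z^I$ is a finitely presented
algebra.
\end{corollary}

\begin{proof}
Consider the matrices $\hq(N)$ for an undecidable set $A$, and let $G$ be the
corresponding free abelian group. The algebra $T\#\Bbbk G$ is finitely presented,
and the bosonization is its quotient by $J\#\Bbbk G$. If $N\notin A$, this ideal
is finitely generated. If $N\in A$, it is the union of the chain of ideals
$J_{[r]}\#\Bbbk G$ and equals none of them, so it is not finitely generated.
\end{proof}

\begin{example}
The mechanism of Section \ref{sec:4} can already be seen on four generators. Take
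$I=\{0,1\}$, $q_{00}=2$, $q_{11}=3$ and $q_{01}=1$, so that
$\Sol(\q)=\{\alpha_0+\alpha_1\}$ and $\xi=x_1$. With $p_1=5$ and $p_2=7$ we get
\[
\hq=\begin{pmatrix}2&1&5&7\\1&3&1/5&1/7\\5&1/5&1&1\\7&1/7&1&1\end{pmatrix},
\]
which has infinite combinatorial rank. The relation $E(F_0)$ is the primitive
element $x_1x_0-x_0x_1$. The relation
$E(F_1)=\kappa_2[y_2x_1y_1]-\kappa_1[y_1x_1y_2]$ does not follow from the
primitive elements of $T$. If the two entries $q_{01}=q_{10}$ are changed to $11$,
then $\Sol(\q)$ is empty and the only relation left is $y_1y_2=y_2y_1$.
\end{example}

\begin{remark}
The relations of $\B(\q)$ can always be listed degree by degree. What Corollary
\ref{cor:undec} excludes is a test for the end of the list. One may still ask for
an algorithm which outputs a finite set of generators of $J$ whenever it is
\emph{promised} that such a set exists. We do not settle this question
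unconditionally. By Theorem \ref{thm:dioph}, such an algorithm would decide the
solvability of every Diophantine system known to have finitely many solutions. So
it cannot exist if every recursively enumerable set has a finite-fold Diophantine
representation, a conjecture of Matiyasevich, see \cite{Ma}.
\end{remark}

\begin{remark}
Our matrices have infinite root systems and involve many multiplicatively
independent entries. The results therefore say nothing about
finite-dimensionality, which for diagonal type is decided by the classification in
\cite{He}, nor about braidings at roots of unity. It would be interesting to find
the least size $\theta$, and the least number of independent entries, for which
Corollary \ref{cor:undec} holds.
\end{remark}

\end{document}
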